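\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=24truemm]{geometry}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*)}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\oS}{\mathsf S}
\newcommand{\oT}{\mathsf T}
\newcommand{\oU}{\mathsf U}
\newcommand{\oV}{\mathsf V}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\SL}{SL}

\title{Hecke's converse theorem with infinitely many poles}
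\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that a Dirichlet series of finite order which satisfies Hecke's functional equation of level one and even weight $k\ge4$ comes from a modular form if it has $O(T^\theta)$ poles up to height $T$ for some $\theta<1/2$. No Euler product and no twists are assumed, and the poles may be replaced by arbitrary singularities. We classify such series for all Hecke groups with $\lambda<2$, all real weights and all multiplier systems. This also determines the log-polynomial period functions of these groups in every weight. We prove an analogue for the functional equation of Maass. The proofs rest on an uncertainty principle for the three-term relation.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The aim of this paper is to show that the classical converse theorems remain true when the Dirichlet series is allowed to have infinitely many poles. We first treat the functional equation of Hecke and then that of Maass.

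For complex numbers $a_n$ of at most polynomial growth put
\[
 L(s)=\sum_{n\ge1}\frac{a_n}{n^s},\qquad \Lambda(s)=(2\pi)^{-s}\Gamma(s)L(s).
\]
Let $k\ge4$ be even, and suppose that $\Lambda$ continues to a meromorphic function of finite order with
\begin{equation}\label{eq:FE1}
 \Lambda(k-s)=i^k\Lambda(s).
\end{equation}
Hecke \cite{He} proved that the $a_n$ are the Fourier coefficients of a modular form for $\SL_2(\ZZ)$ if $\Lambda$ has at most simple poles at $0$ and $k$ and no others.

The problem of which further singularities can occur has a long history. By Bochner \cite{Bo}, singularities in a bounded set correspond to an extra term in the transformation law. For finitely many poles this term is a \emph{log-polynomial}, that is, a finite linear combination of functions $z^{-\rho}(\log z)^j$ with $\rho\in\CC$ and integers $j\ge0$. Knopp \cite{Kn81} studied the case where it is rational. Hassen \cite{Has} determined the log-polynomials that occur for Hecke groups in weight $k>2$, and in weight $k>0$ if the multiplier of the translation is nontrivial. Daughton \cite{Da} extended the correspondence to certain infinite sums of such terms. Raghunathan \cite{Ra98,Ra10} proved converse theorems of Hecke and Maass type with finitely many poles. Building on \cite{Bk}, Booker and Krishnamurthy \cite{BK} and Neururer and Oliver \cite{NO} proved versions of Weil's converse theorem in which the nontrivial twists may have arbitrary poles. There the series itself must still have only finitely many.

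Our first main result allows almost $T^{1/2}$ poles up to height $T$.

\begin{theorem}\label{thm:level-one}
Let $k\ge4$ be even. Suppose that $\Lambda$ continues to a meromorphic function of finite order which satisfies \eqref{eq:FE1}. If for some $\theta<1/2$ the number of distinct poles of $\Lambda$ with $|\Ima s|\le T$ is $O(T^\theta)$, then $L$ is the $L$-function of a modular form of weight $k$ for $\SL_2(\ZZ)$.
\end{theorem}

\begin{example}\label{ex:linear}
Some bound for the number of poles is needed. Let $\Delta$ be the normalized cusp form of weight $12$, and put
\[
 L(s)=L(\Delta,s)\Big(\frac{1+2^{6-s}}{1-2^{6-s}}\Big)^2=1+\frac{232}{2^s}+\frac{252}{3^s}+\cdots.
\]
Then \eqref{eq:FE1} holds with $k=12$, and there are $O(T)$ poles up to height $T$. The only modular form of weight $12$ with $a_1=1$ and $a_3=252$ is $\Delta$, which has $a_2=-24$. So Theorem~\ref{thm:level-one} is false for $\theta=1$. We do not know whether it holds for $1/2\le\theta<1$.
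\end{example}

Theorem~\ref{thm:level-one} is a special case of a classification which does not assume a meromorphic continuation. Let $0\le\theta<1$. We say that a holomorphic function $\Lambda$ on a right half-plane has \emph{$\theta$-sparse singularities} if there are $b,C>0$ and a closed set $E\subset\RR$ with the following properties.
\begin{enumerate}[label=(S\arabic*)]
\item For $T\ge1$, the set $E\cap[-T,T]$ is covered by $O(T^\theta)$ intervals of length $1$.
\item $\Lambda$ continues holomorphically to the complement of $\{s:|\Rea s|\le b,\ \Ima s\in E\}$.
\item $|\Lambda(s)|\le\exp\big((2+|s|)^C\big)$ whenever $\dist(\Ima s,E)\ge1$.
\end{enumerate}
The complement in (S2) is connected. Nothing is assumed on the removed set.

Fix an integer $m\ge3$ and put $\lambda=2\cos(\pi/m)$. The values $m=3,4,6$ correspond to the levels $1,2,3$. Fix also $k\in\RR$, $\eps\in\{\pm1\}$ and $0\le\kappa<1$. From now on $n$ runs over the positive elements of $\kappa+\ZZ$ in
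\begin{equation}\label{eq:LF}
 L(s)=\sum_n\frac{a_n}{n^s},\qquad \Lambda(s)=\Big(\frac{\lambda}{2\pi}\Big)^s\Gamma(s)L(s),\qquad F(z)=\sum_na_ne^{2\pi inz/\lambda},
\end{equation}
where the $a_n$ grow at most polynomially and $z$ lies in the upper half-plane $\HH$. All powers are principal values. For a function $f$ on $\HH$ put
\[
 (\oS f)(z)=\eps\,(z/i)^{-k}f(-1/z),\qquad (\oT f)(z)=e^{-2\pi i\kappa}f(z+\lambda),\qquad \oU=\oT\oS.
\]
Then $\oS^2=1$ and $\oT F=F$. For $f=a_0+F$, with a constant $a_0$ which is $0$ if $\kappa\ne0$, we write $L(f,s)=L(s)$. Such an $f$ is a \emph{modular form of weight $k$ and sign $\eps$} if $\oS f=f$.

\begin{theorem}\label{thm:main}
Suppose that $\Lambda$ has $\theta$-sparse singularities for some $\theta<1/2$, and that $\Lambda(k-s)=\eps\Lambda(s)$ for large $|\Rea s|$.
\begin{enumerate}
\item If $k\notin\{2,0,-1,-2,\dots\}$, then $L(s)=L(f,s)$ for a modular form $f$ of weight $k$ and sign $\eps$.
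\item If $k=2$, the same holds, except that for $(\kappa,\eps)=(0,-1)$ the function $f$ may be quasimodular, that is, $f(-1/z)=z^2f(z)+cz$ with $c\in\CC$.
\item If $k\le0$ is an integer, then $L(s)=L(f,s+1-k)$, where $f$ is as in (i) or (ii) for the weight $2-k$ and the sign $(-1)^{1-k}\eps$.
\end{enumerate}
\end{theorem}

For $\lambda=1$, the series $\zeta(s)\zeta(s-1)$ and $\zeta(s)\zeta(s+1)$ are examples of (ii) and (iii).

A \emph{period function} is a holomorphic function $\psi$ on $\HH$ with $(1+\oS)\psi=0$ and $(1+\oU+\dots+\oU^{m-1})\psi=0$. The last step in the proof of Theorem~\ref{thm:main} extends Hassen's classification to all real weights for these groups.

\begin{corollary}\label{cor:lppf}
Let $\psi$ be a period function which is a log-polynomial.
\begin{enumerate}
\item Suppose that $k\notin\{0,-1,-2,\dots\}$. If $\kappa\ne0$, then $\psi=0$. If $\kappa=0$, then $\psi(z)=c\,(1-\eps(z/i)^{-k})+c'/z$, where $c'=0$ unless $k=2$.
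\item Suppose that $k\le0$ is an integer. If $\kappa\ne0$, then $\psi$ is a polynomial of degree at most $-k$. If $\kappa=0$, then $\psi$ is a linear combination of $z^{-1},1,\dots,z^{1-k}$ and, for $k=0$ only, of $\log z$.
\end{enumerate}
\end{corollary}

The proof of Theorem~\ref{thm:main} studies the defect $\psi=F-\oS F$, which is formally the sum of the residues of $\Lambda(s)(z/i)^{-s}$. In the situation of Theorem~\ref{thm:level-one} it satisfies the three-term relation
\begin{equation}\label{eq:three-term}
 \psi(z)=\psi(z+1)+(z+1)^{-k}\psi\Big(\frac{z}{z+1}\Big).
\end{equation}
Yu \cite{Yu} excluded finitely many real poles for $L$-functions of multiple Eisenstein series by combining \eqref{eq:three-term} with the regularity of $\psi$ at $1$. We use this technique in Section~\ref{sec:converse}, together with the asymptotic analysis of smooth solutions of \eqref{eq:three-term} due to Lewis and Zagier \cite[Chapter~III]{LZ}. If there are infinitely many poles, the difficulty is that $\psi$ is a priori only a distribution on the real line.

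Let $\psi$ be a distribution on $(0,\infty)$ and put $\Psi(u)=\psi(e^u)$. We call $\psi$ \emph{$\theta$-sparse} if there are $A\in\RR$ and a measurable set $D\subset\RR$ such that $D\cap[-T,T]$ has measure $O(T^\theta)$ for $T\ge1$, and such that the Fourier transforms satisfy
\begin{equation}\label{eq:sparse}
 \widehat{\chi\Psi}(t)\ll_\chi(1+|t|)^A\quad(t\in\RR),\qquad
 \widehat{\chi\Psi}(t)\ll_{\chi,N}(1+|t|)^{-N}\quad(t\notin D)
\end{equation}
for all $\chi\in C_c^\infty(\RR)$ and all $N$. The main step is the following regularity theorem.

\begin{theorem}\label{thm:regularity}
Let $k\in\CC$ and $0\le\theta<1/2$. Every $\theta$-sparse distribution on $(0,\infty)$ which satisfies \eqref{eq:three-term} is a smooth function.
\end{theorem}

The reason is an uncertainty principle of the kind used by Donoho and Stark \cite{DS}. Up to frequency $T$, each term in \eqref{eq:three-term} consists of about $T^\theta$ waves. Waves from different terms, such as $x^{it}$ and $(x+1)^{it'}$, have correlation $O(T^{-1/2})$. So the terms cannot cancel unless they are smaller than assumed, and this gain can be iterated. Conrey and Ghosh \cite{CG} counted poles by comparing a sum of residues with an upper bound for the individual residues. Here no such bound is needed, since the same residues occur on both sides of \eqref{eq:three-term}.

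Our second main result concerns the functional equation of Maass \cite{Ma}. Put $\Gamma_\RR(s)=\pi^{-s/2}\Gamma(s/2)$.

\begin{theorem}\label{thm:maass}
Let $\nu\in\CC$ and $\ell\in\{0,1\}$, and let $L(s)=\sum_{n\ge1}a_nn^{-s}$ converge in a half-plane. Suppose that
\[
 \Xi(s)=\Gamma_\RR(s+\ell+\nu)\,\Gamma_\RR(s+\ell-\nu)\,L(s)
\]
has $\theta$-sparse singularities for some $\theta<1/2$, and that $\Xi(1-s)=(-1)^\ell\,\Xi(s)$ for large $|\Rea s|$. Then $(s-1-\nu)(s-1+\nu)L(s)$ is entire.
\end{theorem}

Thus the only possible poles are those of the Eisenstein example $\zeta(s+\nu)\zeta(s-\nu)$.

The paper is organized as follows. Section~\ref{sec:prelim} gives the analogue of \eqref{eq:three-term} for Hecke groups and recalls some facts on distributions. In Section~\ref{sec:sparse} we show that sparse singularities lead to a sparse defect. Section~\ref{sec:regularity} proves Theorem~\ref{thm:regularity} and its version for Hecke groups. Theorems~\ref{thm:level-one} and~\ref{thm:main} and Corollary~\ref{cor:lppf} are deduced in Section~\ref{sec:converse}, and Theorem~\ref{thm:maass} in Section~\ref{sec:maass}.

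\section{Preliminaries}\label{sec:prelim}

In this section we derive the relation satisfied by the defect, and we collect the standard facts from analysis that are used later.

Put $p_j=\sin(j\pi/m)/\sin(\pi/m)$. Then $p_{j+1}=\lambda p_j-p_{j-1}$ and $p_j^2-p_{j-1}p_{j+1}=1$. Moreover $p_0=p_m=0$, and $p_j>0$ for $0<j<m$. For $1\le j\le m-1$ put
\[
 v_j(z)=\frac{p_jz+p_{j+1}}{p_{j-1}z+p_j}\,.
\]
The map $v_j$ sends $(0,\infty)$ onto the interval $(p_{j+1}/p_j,\ p_j/p_{j-1})$. These $m-1$ intervals are pairwise disjoint. The same maps occur in the work of M\"oller and Pohl \cite{MP} on period functions for Hecke groups.

\begin{lemma}\label{lem:relation}
For $1\le j\le m-1$ put $\oV_j=\oU^j\oS$, so that $\oV_1=\oT$.
\begin{enumerate}
\item There are constants $\omega,c_1,\dots,c_{m-1}$ of absolute value $1$ such that $\oU^m=\omega$ and
\begin{equation}\label{eq:V}
 (\oV_jf)(z)=c_j\,(p_{j-1}z+p_j)^{-k}f(v_j(z)).
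\end{equation}
\item The function $\psi=F-\oS F$ satisfies
\begin{equation}\label{eq:relation}
 \omega\psi=(\omega-1)F+\sum_{j=1}^{m-1}\oV_j\psi.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Every product of the operators $\oS$ and $\oT$ has the form $f\mapsto J\cdot(f\circ g)$, where $g$ is a M\"obius transformation and $J$ is holomorphic with $|J|=|g'|^{k/2}$. This determines $J$ up to a constant of absolute value $1$. For $\oU$ we have $g(z)=-1/(z+\lambda)$. By induction, the $j$-th iterate of this map is $-(p_{j-1}z+p_j)/(p_jz+p_{j+1})$. It equals $-1/v_j(z)$ for $1\le j<m$, and it equals $z$ for $j=m$.

(ii) We have $\oS\psi=-\psi$ and $\oT F=F$, hence $\oU\psi=-\oT\psi=\oU F-F$. Therefore $\sum_{j=1}^m\oU^j\psi=(\omega-1)F$. The last term of this sum is $\omega\psi$, and the others are $-\oV_j\psi$.
\end{proof}

We write $\widehat\phi(t)=\int\phi(u)e^{-itu}\,du$. The Sobolev space $H^\alpha$ consists of the tempered distributions $\phi$ with $(1+|t|)^\alpha\widehat\phi(t)\in L^2(\RR)$. The spaces $H^\alpha_\loc$ are preserved by diffeomorphisms and by multiplication with smooth functions. Their intersection over all $\alpha$ is $C^\infty$.

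Let $I\subset\RR$ be an open interval. Let $f$ be holomorphic on $\HH$ and bounded by a power of $1/\Ima z$ near each point of $I$. We use the following facts, see \cite[Sections~3.1 and~8.1]{Ho}.
\begin{enumerate}[label=(B\arabic*)]
\item As $y\to0^+$, the functions $f(x+iy)$ converge to a distribution on $I$, which we denote again by $f$. This boundary value is compatible with multiplication by functions holomorphic near $I$, and with real-analytic changes of variable with positive derivative.
\item For $\chi\in C_c^\infty(I)$, the function $\widehat{\chi f}(t)$ decays rapidly as $t\to-\infty$.
\item If the boundary value is smooth, then $f$ extends to a smooth function on $\HH\cup I$. In particular, as $z\to x_0\in I$ in $\HH$, it has an asymptotic expansion in powers of $z-x_0$.
\end{enumerate}
These facts apply to $F$ on $\RR$ and to $\psi=F-\oS F$ on $(0,\infty)$. So \eqref{eq:relation} is also an identity of distributions on $(0,\infty)$.

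We also need van der Corput's lemma \cite[Chapter~VIII, \S1.2]{St}. If $\varphi$ is real and smooth with $|\varphi''|\ge Y>0$ on $I$, and $\chi\in C_c^\infty(I)$, then
\begin{equation}\label{eq:vdc}
 \int\chi(u)e^{i\varphi(u)}\,du\ll_\chi Y^{-1/2}.
\end{equation}

\section{From sparse singularities to sparse distributions}\label{sec:sparse}

In this section we show that the frequencies of the defect lie close to the ordinates of the singularities. For $\chi\in C_c^\infty(\RR)$ put $\widetilde\chi(s)=\int\chi(u)e^{-su}\,du$. This function is entire and decays faster than any power of $|\Ima s|$ in every vertical strip. We write $\int_{(\sigma)}$ for the integral upwards along $\Rea s=\sigma$.

\begin{lemma}\label{lem:gaps}
Let $M$ have $\theta$-sparse singularities, with $b$ and $E$ as in \textup{(S1)--(S3)}. Let $\sigma>b$, and suppose that $M(s)\ll(1+|\Ima s|)^A$ on the lines $\Rea s=\pm\sigma$, where $A\ge0$. Define $\Psi(u)=\psi(e^u)$ by
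\begin{equation}\label{eq:residual}
 \langle\Psi,\chi\rangle=\frac1{2\pi i}\Big(\int_{(\sigma)}-\int_{(-\sigma)}\Big)M(s)\,\widetilde\chi(s)\,ds\qquad(\chi\in C_c^\infty(\RR)).
\end{equation}
Then $\psi$ is $(\theta+\eta)$-sparse for every $0<\eta<1$.
\end{lemma}

\begin{proof}
By \eqref{eq:residual},
\begin{equation}\label{eq:window}
 \widehat{\chi\Psi}(t)=\frac1{2\pi i}\Big(\int_{(\sigma)}-\int_{(-\sigma)}\Big)M(w-it)\,\widetilde\chi(w)\,dw.
\end{equation}
This gives the first bound in \eqref{eq:sparse}. Let $D$ be the set of all $t$ with $|t|\le1$ or $\dist(-t,E)\le2|t|^\eta$. By (S1), the measure of $D\cap[-T,T]$ is $O(T^{\theta+\eta})$.

Let $t\notin D$ and put $Y=|t|^\eta$. By (S2) and (S3), the function $M(w-it)$ is holomorphic on the rectangle $|\Rea w|\le\sigma$, $|\Ima w|\le Y$. It is bounded there by $\exp((2+\sigma+2|t|)^C)$. Put $a=\pi/(3\sigma)$ and
\[
 \Theta(w)=\exp\big(-e^{-aY/2}\cos(aw)\big).
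\]
For $|\Rea w|\le\sigma$ we have
\[
 \tfrac14e^{a|\Ima w|}\le\Rea\cos(aw)\le|\cos(aw)|\le e^{a|\Ima w|}.
\]
Hence $|\Theta|\le1$ in this strip, and
\[
 |1-\Theta(w)|\le e^{-aY/4}\quad(|\Ima w|\le Y/4),\qquad
 |\Theta(w)|\le\exp\big(-\tfrac14e^{aY/2}\big)\quad(|\Ima w|=Y).
\]
Multiply the integrand in \eqref{eq:window} by $\Theta(w)$, and restrict both integrals to $|\Ima w|\le Y$. For every $N$, this causes an error $O\big(|t|^A(e^{-aY/4}+Y^{-N})\big)$. By Cauchy's theorem, the remaining expression is bounded by the integrals over the two horizontal sides of the rectangle. These are
\[
 \ll\exp\big((2+\sigma+2|t|)^C-\tfrac14e^{aY/2}\big).
\]
Since $Y=|t|^\eta$, the second bound in \eqref{eq:sparse} follows.
\end{proof}

Let $F$ and $\Lambda$ be as in \eqref{eq:LF}. For large $\sigma$, Mellin inversion gives
\begin{equation}\label{eq:mellin}
 F(z)=\frac1{2\pi i}\int_{(\sigma)}\Lambda(s)(z/i)^{-s}\,ds\qquad(z\in\HH).
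\end{equation}
By Stirling's formula, $\Lambda(s)e^{\pi|\Ima s|/2}$ grows at most polynomially on the line of integration. Put $z=e^{u+iy}$, integrate against $\chi(u)$, and let $y\to0^+$ or $y\to\pi^-$. By (B1) and dominated convergence,
\begin{equation}\label{eq:boundary}
 \langle F(\pm e^u),\chi\rangle=\frac1{2\pi i}\int_{(\sigma)}e^{\pm\pi is/2}\Lambda(s)\,\widetilde\chi(s)\,ds.
\end{equation}

\begin{lemma}\label{lem:defect}
Under the assumptions of Theorem~\ref{thm:main}, the boundary value of $\psi=F-\oS F$ on $(0,\infty)$ is $\theta'$-sparse for some $\theta'<1/2$.
\end{lemma}

\begin{proof}
Apply $\oS$ to \eqref{eq:mellin} with $\sigma+k$ in place of $\sigma$, and substitute $s\mapsto k-s$. For large $\sigma$ the functional equation gives
\begin{equation}\label{eq:psi-mellin}
 \psi(z)=\frac1{2\pi i}\Big(\int_{(\sigma)}-\int_{(-\sigma)}\Big)\Lambda(s)(z/i)^{-s}\,ds.
\end{equation}
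It also shows that $\Lambda(s)e^{\pi|\Ima s|/2}$ grows at most polynomially on both lines. As in \eqref{eq:boundary}, we obtain \eqref{eq:residual} with $M(s)=e^{\pi is/2}\Lambda(s)$. Now use Lemma~\ref{lem:gaps} with $\eta<1/2-\theta$.
\end{proof}

\section{The regularity theorem}\label{sec:regularity}

In this section we prove Theorem~\ref{thm:regularity} and its version for Hecke groups. Throughout, $0\le\theta<1/2$, the distribution $\psi$ on $(0,\infty)$ is $\theta$-sparse, and $\Psi(u)=\psi(e^u)$. By the first bound in \eqref{eq:sparse}, we have $\psi\in H^\alpha_\loc(0,\infty)$ for some $\alpha$. We will show that $\alpha$ can always be increased by a fixed amount.

\subsection{Changes of variable}

The first lemma measures how a sparse distribution correlates with the waves of another coordinate.

\begin{lemma}\label{lem:coherence}
Suppose that $\psi\in H^\alpha_\loc(0,\infty)$. Let $h$ be a smooth real function on an open interval $I$ such that $h'$ has no zero. Let $\chi\in C_c^\infty(I)$ and $\phi=\chi\cdot(\Psi\circ h)$.
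\begin{enumerate}
\item If $h''$ has no zero, then $\widehat\phi(t)\ll|t|^{(\theta-1)/2-\alpha}$ for $|t|\ge1$.
\item For $g\in C_c^\infty(\RR\setminus\{0\})$ and $T\ge1$ we have $\int\widehat\phi(t)g(t/T)\,dt\ll T^{\theta/2-\alpha}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\chi_1\in C_c^\infty(\RR)$ which equals $1$ near $h(\operatorname{supp}\chi)$, and put $W=\widehat{\chi_1\Psi}$. We use the Cauchy--Schwarz inequality on $D$ and \eqref{eq:sparse} outside $D$. For every fixed $c>1$ this gives
\begin{equation}\label{eq:l1}
 \int_{T/c\le|t'|\le cT}|W(t')|\,dt'\ll T^{\theta/2-\alpha}\qquad(T\ge1).
\end{equation}
By Fourier inversion,
\[
 \widehat\phi(t)=\frac1{2\pi}\int W(t')K(t,t')\,dt',\qquad K(t,t')=\int\chi(u)e^{i(t'h(u)-tu)}\,du.
\]
Choose $c$ such that $2/c\le|h'|\le c/2$ on the support of $\chi$. If $|t'|\notin[|t|/c,\,c|t|]$, then $|t'h'-t|\gg|t|+|t'|$ there. Repeated integration by parts then gives $K(t,t')\ll_N(1+|t|+|t'|)^{-N}$. Since $W$ grows at most polynomially, this range is negligible in both (i) and (ii).

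In the remaining range we have $K(t,t')\ll|t|^{-1/2}$ by \eqref{eq:vdc}, provided that $h''$ has no zero. With \eqref{eq:l1} this proves (i). For (ii) we combine \eqref{eq:l1} with the bound
\[
 \int K(t,t')g(t/T)\,dt=\int\chi(u)e^{it'h(u)}\,T\,\widehat g(Tu)\,du\ll1.\qedhere
\]
\end{proof}

Call $v(x)=(ax+b)/(cx+d)$ \emph{positive} if $ad-bc=1$, $a,d>0$, $b,c\ge0$ and $(b,c)\ne(0,0)$. If $bc\ne0$, we call $\sqrt{bd/(ac)}$ the \emph{exceptional point} of $v$. If $bc=0$, then $v$ has no exceptional point.

\begin{lemma}\label{lem:gain}
Suppose that $\psi\in H^\alpha_\loc(0,\infty)$ and $\psi=\sum_vJ_v\cdot(\psi\circ v)$. Here $v$ runs over finitely many positive maps, and the $J_v$ are smooth on $(0,\infty)$. Then $\psi$ lies in $H^{\alpha+\delta}_\loc$ outside the exceptional points of these maps, for every $\delta<1/2-\theta$.
\end{lemma}

\begin{proof}
For $h(u)=\log v(e^u)$ and $x=e^u$ we have
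\[
 h'(u)=\frac1{acx+ad+bc+bd/x}>0,\qquad h''(u)=-h'(u)^2\,(acx-bd/x).
\]
So $h''$ vanishes only at the logarithm of the exceptional point. Let $I$ be an open interval which contains none of these finitely many logarithms, and let $\chi\in C_c^\infty(I)$. Applying Lemma~\ref{lem:coherence}~(i) to each term of the sum gives $\widehat{\chi\Psi}(t)\ll|t|^{(\theta-1)/2-\alpha}$. We use this bound on $D$ and \eqref{eq:sparse} outside $D$. Then
\[
 \int_{T\le|t|\le2T}|\widehat{\chi\Psi}(t)|^2\,dt\ll T^{\theta}\cdot T^{\theta-1-2\alpha}=T^{-2(\alpha+1/2-\theta)}.
\]
Summation over $T=1,2,4,\dots$ shows that $\chi\Psi\in H^{\alpha+\delta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regularity}]
The maps $x+1$ and $x/(x+1)$ are positive and have no exceptional point. Fix $0<\delta<1/2-\theta$. By Lemma~\ref{lem:gain}, $\psi\in H^\alpha_\loc(0,\infty)$ implies $\psi\in H^{\alpha+\delta}_\loc(0,\infty)$. Hence $\psi$ is smooth.
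\end{proof}

\subsection{The exceptional points}

For $m\ge4$, some of the maps $v_j$ have an exceptional point, and this point is fixed by $v_j$. The next lemma shows that a sparse distribution cannot have an isolated singularity which is invariant under a dilation.

\begin{lemma}\label{lem:fixed}
Suppose that $\psi\in H^\alpha_\loc(0,\infty)$, and let $\phi=\chi\cdot(\Psi\circ h)$ be as in Lemma~\ref{lem:coherence}. Let $0<r<1$, $\mu\in\CC^\times$ and $\alpha'\le\alpha+(1-\theta)/2$. If $\xi(w)=\phi(w)-\mu\phi(rw)$ lies in $H^{\alpha'}$, then $\phi\in H^{\alpha''}$ for all $\alpha''<\alpha'$.
\end{lemma}

\begin{proof}
Put $B=\{t:1<|t|<1/r\}$, and put $f_l(t)=(\mu/r)^l\,\widehat\phi(r^{-l}t)$ for $t\in B$ and integers $l\ge0$. Since $\widehat\xi(t)=\widehat\phi(t)-(\mu/r)\widehat\phi(t/r)$, we have
\[
 \|f_l-f_{l+1}\|_{L^2(B)}=|\mu/r|^l\,r^{l/2}\,\|\widehat\xi\|_{L^2(r^{-l}B)}\ll\beta^l,\qquad\beta=|\mu|\,r^{\alpha'-1/2}.
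\]
We claim that $\|f_l\|_{L^2(B)}\ll(l+1)\beta^l$. For $\beta\ge1$ this follows by summation. For $\beta<1$ the $f_l$ converge to some $f\in L^2(B)$, with $\|f_l-f\|_{L^2(B)}\ll\beta^l$. For $g\in C_c^\infty(B)$, Lemma~\ref{lem:coherence}~(ii) gives
\[
 \int f_l(t)g(t)\,dt=\mu^l\int\widehat\phi(t)g(r^lt)\,dt\ll|\mu|^l\,r^{l(\alpha-\theta/2)}\le\beta^l.
\]
Hence $f=0$, and the claim holds in this case as well. The claim means that $\|\widehat\phi\|_{L^2(r^{-l}B)}\ll(l+1)r^{l\alpha'}$, which proves the lemma.
\end{proof}

\begin{proposition}\label{prop:smooth}
Let $F$ be as in \eqref{eq:LF}, and suppose that $\psi=F-\oS F$ is $\theta$-sparse on $(0,\infty)$. Then $\psi$ is smooth on $(0,\infty)$. If $\omega\ne1$, then $F$ is smooth on $\RR$.
\end{proposition}

\begin{proof}
Suppose that $\psi\in H^\alpha_\loc(0,\infty)$, and fix $0<\delta<1/2-\theta$.

Let first $\omega\ne1$. Applying $1-\oT$ to \eqref{eq:relation} removes $F$ and gives
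\[
 \omega\psi=\omega\oT\psi+\sum_{j=1}^{m-1}(\oV_j\psi-\oT\oV_j\psi).
\]
The maps $v_j(x)$ and $v_j(x+\lambda)$ are positive. By Lemma~\ref{lem:gain}, $\psi$ lies in $H^{\alpha+\delta}_\loc$ outside a finite set. For large $x$, none of the points $x,v_1(x),\dots,v_{m-1}(x)$ belongs to this set. So \eqref{eq:relation} shows that $F$ lies in $H^{\alpha+\delta}_\loc$ on a half-line. Since $\oT F=F$, we have $F\in H^{\alpha+\delta}_\loc(\RR)$, and therefore $\psi\in H^{\alpha+\delta}_\loc(0,\infty)$. By iteration, $F$ and $\psi$ are smooth.

Now let $\omega=1$, so that $\psi=\sum_j\oV_j\psi$. By Lemma~\ref{lem:gain}, $\psi$ lies in $H^{\alpha+\delta}_\loc$ outside the points
\[
 x_j=\sqrt{p_{j+1}/p_{j-1}}\qquad(2\le j\le m-2).
\]
Fix such a $j$. The fixed points of $v_j$ are $\pm x_j$. The maps $v_1,\dots,v_{m-1}$ are injective and have disjoint images on $(0,\infty)$. Hence $v_l(x_j)=x_{j'}=v_{j'}(x_{j'})$ is possible only for $l=j'=j$. It follows that $\psi-\oV_j\psi=\sum_{l\ne j}\oV_l\psi$ lies in $H^{\alpha+\delta}_\loc$ near $x_j$.

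In the coordinate $w=(x-x_j)/(x+x_j)$, the map $v_j$ becomes $w\mapsto rw$, where
\[
 r=v_j'(x_j)=\Big(p_j+\sqrt{p_j^2-1}\Big)^{-2}<1.
\]
Put $\phi_0(w)=(x+x_j)^k\psi(x)$. We have
\[
 v_j(x)+x_j=v_j(x)-v_j(-x_j)=\frac{x+x_j}{(p_{j-1}x+p_j)(p_j-p_{j-1}x_j)}\,.
\]
So \eqref{eq:V} gives $(x+x_j)^k(\oV_j\psi)(x)=\mu\phi_0(rw)$ with a constant $\mu\ne0$. Let $\phi$ be the product of $\phi_0$ with a smooth function which has small support and equals $1$ near $0$. Then $\phi$ lies in $H^{\alpha+\delta}_\loc$ away from $0$, and $\phi(w)-\mu\phi(rw)$ lies in $H^{\alpha+\delta}_\loc$ near $0$. This difference has compact support, so it lies in $H^{\alpha+\delta}$. By Lemma~\ref{lem:fixed}, $\phi\in H^{\alpha+\delta/2}$. Since this holds for every $j$, we obtain $\psi\in H^{\alpha+\delta/2}_\loc(0,\infty)$. By iteration, $\psi$ is smooth.
\end{proof}

\section{The converse theorem}\label{sec:converse}

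In this section we prove Theorems~\ref{thm:level-one} and~\ref{thm:main} and Corollary~\ref{cor:lppf}. Once $\psi$ is smooth, \eqref{eq:relation} becomes a difference equation at infinity. This equation determines the singularities of $L$.

\subsection{The difference equation}

In this subsection $k$ may be complex. We say that a function on $\HH$ is \emph{regular at infinity} if it has an asymptotic expansion $\sum_{j\ge0}b_jz^{-k-j}$ as $|z|\to\infty$, uniformly in $\Ima z\ge1$.

Suppose that $\psi$ is holomorphic on $\HH$ and smooth on $\HH\cup(0,\infty)$. For $2\le j\le m-1$, the map $v_j$ is holomorphic at $\infty$ with value $p_j/p_{j-1}\in(0,\infty)$. By \eqref{eq:V} and Taylor's formula,
\begin{equation}\label{eq:regular}
 \oV_2\psi,\ \dots,\ \oV_{m-1}\psi\quad\text{are regular at infinity.}
\end{equation}

\begin{lemma}\label{lem:difference}
Let $G$ be holomorphic on $\HH$, with at most polynomial growth on the half-strip $0\le\Rea z\le\lambda$, $\Ima z\ge1$. Suppose that $(1-\oT)G$ is regular at infinity. Then for every $N\ge1$ we have
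\[
 G(iy)=P(iy)+O(y^{-N})\qquad(y\to\infty),
\]
where $P$ is a finite linear combination of the following functions.
\begin{enumerate}
\item If $\kappa\ne0$, the functions $z^{-k-j}$ with integers $j\ge0$.
\item If $\kappa=0$, the functions $1$ and $z^{-k-j}$ with integers $j\ge-1$, and also $\log z$ if $k\le1$ is an integer.
\end{enumerate}
\end{lemma}

\begin{proof}
We expand in descending powers of $z$. If $\kappa\ne0$, then $(1-\oT)z^{-\rho}$ begins with a nonzero multiple of $z^{-\rho}$. If $\kappa=0$, it begins with $\rho\lambda z^{-\rho-1}$, and $(1-\oT)\log z$ begins with $-\lambda z^{-1}$. Removing one term at a time, we find $P$ of the stated form such that
\[
 R=(1-\oT)(G-P)\ll|z|^{-N-1}\qquad(\Ima z\ge1).
\]
The series $R_1=\sum_{l\ge0}\oT^lR$ is holomorphic for $\Ima z>1$ and satisfies $(1-\oT)R_1=R$. It is $O((\Ima z)^{-N})$ on the half-strip. Hence $G-P-R_1$ is invariant under $\oT$ and has at most polynomial growth there. Its Fourier expansion therefore contains only the functions $e^{2\pi inz/\lambda}$ with $n\in\kappa+\ZZ$ and $n\ge0$. The terms with $n>0$ are exponentially small. A constant term can occur only for $\kappa=0$, and we add it to $P$.
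\end{proof}

\begin{lemma}\label{lem:poles}
Let $L$ and $F$ be as in \eqref{eq:LF}, and put $G(z)=(z/i)^{-k}F(-1/z)$. If $(1-\oT)G$ is regular at infinity, then $(s-1)(s-k)L(s)$ continues to an entire function. If moreover $\kappa\ne0$, then $L$ continues to an entire function.
\end{lemma}

\begin{proof}
Since the $a_n$ grow at most polynomially, Lemma~\ref{lem:difference} applies to $G$. We have $F(iy)=y^{-k}G(i/y)$. So for every $N$ and $y\to0^+$,
\[
 F(iy)=y^{-k}(d+d'\log y)+\sum_{-1\le j<N}d_jy^j+O(y^N).
\]
Here $d'=0$ unless $k\le1$ is an integer, and $d=d'=d_{-1}=0$ if $\kappa\ne0$. We insert this into $\Lambda(s)=\int_0^\infty F(iy)y^{s-1}\,dy$. It follows that $(s-k)\Lambda(s)$ is meromorphic on $\CC$, with at most simple poles at $1,0,-1,\dots$ and no others. For $\kappa\ne0$, the function $\Lambda$ has at most simple poles at $0,-1,\dots$ and no others. Division by $\Gamma(s)$ gives the assertion.
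\end{proof}

\subsection{Proof of Theorems~\ref{thm:level-one} and~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first prove (i) and (ii), so let $k\notin\{0,-1,-2,\dots\}$. By Lemma~\ref{lem:defect}, Proposition~\ref{prop:smooth} and (B3), the function $\psi=F-\oS F$ is smooth on $\HH\cup(0,\infty)$. If $\omega=1$, then \eqref{eq:relation} gives
\[
 (1-\oT)\oS F=-(1-\oT)\psi=-\sum_{j=2}^{m-1}\oV_j\psi.
\]
By \eqref{eq:regular}, Lemma~\ref{lem:poles} applies. If $\omega\ne1$, then $F$ is smooth on $\HH\cup\RR$. So $F(iy)$ has an expansion in $1,y,y^2,\dots$, and $L$ continues to an entire function. In both cases the conclusion of Lemma~\ref{lem:poles} holds.

Since the domain in (S2) is connected, this meromorphic continuation of $\Lambda$ agrees with the given one. Hence $\Lambda(k-s)=\eps\Lambda(s)$ on $\CC$. In particular, the poles and their orders are symmetric under $\rho\mapsto k-\rho$.

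If $\kappa\ne0$ and $\rho$ is a pole of $\Lambda$, then $\rho$ and $k-\rho$ are integers $\le0$. This contradicts the assumption on $k$, so $\Lambda$ is entire. Let $\kappa=0$. The pole at $0$ is at most simple, hence so is the pole at $k$. If $\rho\notin\{0,k\}$ is a pole, then $\rho$ and $k-\rho$ belong to $\{1,-1,-2,\dots\}$. Their sum $k$ is not an integer $\le0$, so $\rho=1$ and $k=2$. This pole is simple, and the functional equation forces $\eps=-1$.

It remains to move the line of integration in \eqref{eq:psi-mellin}. By (S1), for large $T$ both $[T,2T]$ and $[-2T,-T]$ contain a point at distance at least $1$ from $E$. By (S3) and the maximum principle, the entire function $s(s-1)(s-k)\Lambda(s)$ has finite order in the strip $|\Rea s|\le\sigma$. It is bounded on the boundary lines. By the Phragm\'en--Lindel\"of principle it is bounded in the strip. Hence $\psi(iy)$ is the sum of the residues of $\Lambda(s)y^{-s}$.

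Let $-a_0$ be the residue of $\Lambda$ at $0$. Then the residue at $k$ is $\eps a_0$, and the identity theorem gives
\[
 \psi(z)=-a_0+\eps a_0(z/i)^{-k}-c/z.
\]
Here $a_0=0$ if $\kappa\ne0$, and $c=0$ unless $(k,\kappa,\eps)=(2,0,-1)$. Thus $f=a_0+F$ satisfies $\oS f=f+c/z$. This proves (i) and (ii).

(iii) Let $k\le0$ be an integer, and put $L^*(s)=L(s+k-1)$. Its completion is
\[
 \Lambda^*(s)=\Big(\frac{\lambda}{2\pi}\Big)^{1-k}\Lambda(s+k-1)\prod_{j=1}^{1-k}(s-j).
\]
This function has $\theta$-sparse singularities, and $\Lambda^*(2-k-s)=(-1)^{1-k}\eps\Lambda^*(s)$ for large $|\Rea s|$. Since $2-k\ge2$, part (i) or (ii) applies to $L^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:level-one}]
We may assume that $\theta\ge0$. By \eqref{eq:FE1}, the poles of $\Lambda$ lie in a vertical strip. The set $E$ of their imaginary parts is therefore closed, and it satisfies (S1) and (S2). Write $\Lambda$ as the quotient of an entire function of finite order by the canonical product over its poles. At distance at least $1$ from its zeros, this product has absolute value at least $\exp(-(2+|s|)^{C})$ for some $C$. This gives (S3).

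Now apply Theorem~\ref{thm:main}~(i) with $m=3$, $\kappa=0$ and $\eps=i^k$. In this case $\lambda=1$ and $(\oS f)(z)=z^{-k}f(-1/z)$, so $f$ is a modular form for $\SL_2(\ZZ)$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:lppf}}

\begin{proof}[Proof of Corollary~\ref{cor:lppf}]
Write $\psi(iy)=\sum_\rho y^{-\rho}Q_\rho(\log y)$ with finitely many nonzero polynomials $Q_\rho$. Since $\oS\psi=-\psi$, the exponents $\rho$ and the degrees of the $Q_\rho$ are symmetric under $\rho\mapsto k-\rho$. The integral $\int_1^\infty\psi(iy)y^{s-1}\,dy$ continues to a rational function, which has a pole of order $1+\deg Q_\rho$ at each $\rho$.

The two period relations give $(1-\oT)\psi=\sum_{j\ge2}\oV_j\psi$. A log-polynomial is smooth on $\HH\cup(0,\infty)$. So by \eqref{eq:regular}, Lemma~\ref{lem:difference} applies to $G=\psi$. It restricts the poles of the above integral as follows.

If $\kappa\ne0$, then every $\rho$ lies in $\{k,k+1,\dots\}$ and every $Q_\rho$ is constant. By symmetry, $\rho$ is an integer $\le0$. Hence either $\psi=0$, or $k$ is an integer and $k\le\rho\le0$ for all $\rho$.

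If $\kappa=0$, then every $\rho$ lies in $\{0\}\cup\{k-1,k,k+1,\dots\}$. Moreover $\deg Q_0\le1$, and the other $Q_\rho$ are constant. By symmetry, an exponent $\rho\notin\{0,k\}$ is an integer $\le1$. In that case $k$ is an integer and $k-1\le\rho\le1$. Also by symmetry, $Q_0$ is constant unless $k=0$. Finally, for $k\ne0$ the relation $\oS\psi=-\psi$ gives $Q_k=-\eps Q_0$. These conditions give (i) and (ii).
\end{proof}

\section{The functional equation of Maass and the proof of Theorem~\ref{thm:maass}}\label{sec:maass}

In this section $\lambda=1$, $\kappa=0$ and $k=1+2\nu$. As in \cite{LZ}, we attach a periodic distribution to the Dirichlet series.

\begin{proof}[Proof of Theorem~\ref{thm:maass}]
Put $F(z)=\sum_{n\ge1}a_nn^\nu e^{2\pi inz}$. Its Dirichlet series is $L(s-\nu)$. Define a distribution $f$ on $\RR$ and a distribution $\psi$ on $(0,\infty)$ by
\[
 f(x)=F(x)+(-1)^\ell F(-x),\qquad \psi(x)=f(x)-x^{-k}f(-1/x).
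\]
Since $f$ has period $1$, we have $f(x/(x+1))=f(-1/(x+1))$ and $f(-(x+1)/x)=f(-1/x)$. Hence $\psi$ satisfies \eqref{eq:three-term}.

By \eqref{eq:boundary}, for large $\sigma$ we have $\langle f(e^u),\chi\rangle=\frac1{2\pi i}\int_{(\sigma)}M(s)\widetilde\chi(s)\,ds$, where
\begin{align*}
 M(s)&=\big(e^{\pi is/2}+(-1)^\ell e^{-\pi is/2}\big)(2\pi)^{-s}\Gamma(s)L(s-\nu)\\
 &=i^\ell\,\frac{\Gamma_\RR(s+\ell)}{\Gamma_\RR(1-s+\ell)}\,L(s-\nu)
 =\frac{i^\ell\,\Xi(s-\nu)}{\Gamma_\RR(1-s+\ell)\,\Gamma_\RR(s-2\nu+\ell)}\,.
\end{align*}
The second equality follows from the duplication and reflection formulas. Since $1/\Gamma_\RR$ is entire of finite order, $M$ has $\theta$-sparse singularities. The substitution $s\mapsto k-s$ exchanges the two factors in the last denominator. So $M(k-s)=(-1)^\ell M(s)$ for large $|\Rea s|$. In particular, $M$ grows at most polynomially on both lines $\Rea s=\pm\sigma$.

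We have $x^{-k}f(-1/x)=(-1)^\ell x^{-k}f(1/x)$. Therefore the functional equation of $M$ shows that $\psi$ is given by \eqref{eq:residual}. By Lemma~\ref{lem:gaps} and Theorem~\ref{thm:regularity}, $\psi$ is smooth.

Now write $\psi=\phi_++(-1)^\ell\phi_-$, where $\phi_\pm$ are the boundary values of
\[
 \phi_+(z)=F(z)-z^{-k}F(-1/z)\quad(\Ima z>0),\qquad
 \phi_-(z)=F(-z)-z^{-k}F(1/z)\quad(\Ima z<0).
\]
Let $\chi\in C_c^\infty(0,\infty)$. By (B2) and its mirror image, $\widehat{\chi\phi_+}(t)$ decays rapidly as $t\to-\infty$, and $\widehat{\chi\phi_-}(t)$ decays rapidly as $t\to+\infty$. Since $\psi$ is smooth, $\widehat{\chi\phi_+}$ decays rapidly in both directions. By (B3), $\phi_+$ is smooth on $\HH\cup(0,\infty)$.

For $G(z)=z^{-k}F(-1/z)$, the periodicity of $F$ gives
\[
 G(z+1)-G(z)=(z+1)^{-k}\phi_+\Big(\frac z{z+1}\Big)\qquad(z\in\HH).
\]
The right side is regular at infinity. The function $G$ is a constant multiple of the one in Lemma~\ref{lem:poles}, so $(s-1)(s-k)L(s-\nu)$ is entire. Replacing $s$ by $s+\nu$ completes the proof.
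\end{proof}

\end{document}
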